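\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\proof}{\smallskip\noindent{\bf Proof:} }
\newcommand{\qed}{\hfill$\Box$\medskip}

\title{On the closure theorem for sofic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} We give a short proof of the theorem of Elek and
Szab\'o that soficity is preserved by direct products, subgroups, limits,
free products and extensions with amenable quotient. Free products are
handled by one explicit rule on a Cartesian product, with no use of
residual finiteness, graphs of large girth or random permutations. The same
method works for graph products.

\section{Introduction}

The notion of a sofic group is due to Gromov \cite{Gro}, and the name to
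Weiss \cite{Wei}. We begin with the definition. For a nonempty finite set
$A$, let $\Sym(A)$ be its permutation group, acting on the right. Write
$d(\pi,\rho)$ for the proportion of points $a\in A$ with $a\pi\ne a\rho$.
This metric on $\Sym(A)$ is invariant under multiplication on either side.

\begin{definition}
Let $F$ be a finite subset of a group $G$ and let $\epsilon>0$. A map
$\phi:G\to\Sym(A)$ is {\em $(F,\epsilon)$-multiplicative} if $\phi(1)=1$ and
$$d\big(\phi(e)\phi(f),\phi(ef)\big)\le\epsilon\qquad(e,f\in F).$$
It is an {\em $(F,\epsilon)$-approximation} if, in addition,
$d(\phi(e),1)\ge1-\epsilon$ for all $e\in F\setminus\{1\}$.
\end{definition}

\begin{definition}
A group is {\em sofic} if it has $(F,\epsilon)$-approximations for all $F$
and $\epsilon$. No countability is assumed.
\end{definition}

\begin{remark}\rm
The {\em quasi-actions} of \cite{ES06} may take arbitrary self-maps of $A$
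as values, with $\phi(1)$ only $\epsilon$-close to the identity. They
define the same class of groups. Indeed, take such a $\phi$ for $\epsilon$
and a finite symmetric set $E\supseteq\{1\}\cup F\cup FF$. For $g\in E$ the
map $\phi(g)\phi(g^{-1})$ is within $2\epsilon$ of the identity. So
$\phi(g)$ is injective outside at most $2\epsilon|A|$ points, and is within
$2\epsilon$ of a permutation $\psi(g)$. Take $\psi(1)=1$, and $\psi=1$
outside $E$. For $e,f\in F$, consecutive terms of
$$\psi(e)\psi(f),\quad\psi(e)\phi(f),\quad\phi(e)\phi(f),\quad\phi(ef),
\quad\psi(ef)$$
are within $2\epsilon$ of each other. Hence $\psi$ is an
$(F,8\epsilon)$-approximation.
\end{remark}

Our aim is a simpler proof of the main theorem of Elek and Szab\'o
\cite{ES06}, which is Theorem~\ref{main} below. Its difficult part concerns
free products. The original proof first makes the approximations fixed
point free. It then uses the residual finiteness of free groups to build
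two partitions whose incidence graph has large girth. Ciobanu, Holt and
Rees \cite{CHR} extended this construction to graph products. Another
approach conjugates the factors by random permutations and proves
asymptotic freeness, following Nica \cite{Nica}; see \cite{CD,CdS}.

Both approaches make all short words move almost all points at once. Here
we treat one word at a time, and make it move only a fixed positive
proportion of the points. For this it is enough to give each letter of the
word its own coordinate, which is locked until the preceding coordinate
leaves a marked set. The word then opens the locks one after another. This
is Lemma~\ref{locks}, the new ingredient of the paper.

The other ingredients are known. Lemma~\ref{amplify} is the usual
amplification trick \cite{ES05}. Fitting a representation to a single word
is the classical way to show that free groups are residually finite, and
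Lemma~\ref{locks} may be seen as a nonlinear relative of the argument with
unitriangular matrices \cite[6.1.9]{Rob}. For related exact actions of free
and graph products on spaces of sequences, see \cite{GGO,Salo}. Parts 1
and 3 of Theorem~\ref{main} already had short proofs, and in part 3 we keep
the construction of \cite{ES06}. For completeness, the last section covers
the example given in that paper.

\section{Closure properties of sofic groups}

\begin{lemma}\label{amplify}
Suppose that for each $w\in G\setminus\{1\}$ there is $\delta_w>0$ with the
following property: for all finite $F\subseteq G$ and all $\epsilon>0$,
some $(F,\epsilon)$-multiplicative map $\phi$ satisfies
$d(\phi(w),1)\ge\delta_w$. Then $G$ is sofic.
\end{lemma}

\proof
Given $F$ and $\epsilon$, choose $k\ge1$ with $(1-\delta_w)^k\le\epsilon$
for all $w\in F\setminus\{1\}$. For each such $w$ take an
$\big(F,\epsilon/(k|F|)\big)$-multiplicative map $\phi_w:G\to\Sym(A_w)$ with
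$d(\phi_w(w),1)\ge\delta_w$. Let these maps act coordinatewise on
$\prod_w A_w^k$. There are at most $k|F|$ coordinates, so the result is
$(F,\epsilon)$-multiplicative. The proportion of points fixed by $w$ is at
most $(1-\delta_w)^k\le\epsilon$.
\qed

\begin{lemma}\label{locks}
Let $(A_i)_{i\in I}$ be nonempty finite sets, and let $i_1,\dots,i_n\in I$,
where $n\ge1$ and consecutive indices are distinct. For each $j$ let
$\pi_j\in\Sym(A_{i_j})$ move at least half of the points. Then there are a
finite set $X$ and homomorphisms $\theta_i:\Sym(A_i)\to\Sym(X)$ such that
\begin{enumerate}
\item[(a)] $d\big(\theta_i(\pi),\theta_i(\rho)\big)\le n\,d(\pi,\rho)$ for
all $i\in I$ and $\pi,\rho\in\Sym(A_i)$;
\item[(b)] $d\big(\theta_{i_1}(\pi_1)\cdots\theta_{i_n}(\pi_n),1\big)\ge6^{-n}$.
\end{enumerate}
\end{lemma}

\proof
Let $T_j\subseteq A_{i_j}$ be maximal subject to
$T_j\cap T_j\pi_j=\emptyset$. Every point moved by $\pi_j$ lies in
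$T_j\cup T_j\pi_j\cup T_j\pi_j^{-1}$, since otherwise it could be added to
$T_j$. Hence $|T_j|\ge|A_{i_j}|/6$.

Put $X=A_{i_1}\times\dots\times A_{i_n}$, and call $i_j$ the {\em type} of
coordinate $j$. At a point $x\in X$, say that coordinate $j$ is
{\em locked} if $j>1$ and $x_{j-1}\in T_{j-1}$. The rule is:
\begin{quote}
\em $\theta_i(\pi)$ applies $\pi$ to every unlocked coordinate of type $i$,
and leaves all other coordinates alone.
\end{quote}
Whether a coordinate of type $i$ is locked depends on a coordinate of
another type, which $\theta_i(\pi)$ does not change. Therefore
$\theta_i(\pi)\theta_i(\rho)=\theta_i(\pi\rho)$. As $\theta_i(1)=1$, this
makes $\theta_i$ a homomorphism into $\Sym(X)$. If $\theta_i(\pi)$ and
$\theta_i(\rho)$ disagree at $x$, then $\pi$ and $\rho$ disagree at one of
the at most $n$ coordinates of $x$ of type $i$. This gives (a).

For (b), start at $x\in T_1\times\dots\times T_n$ and apply
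$\theta_{i_1}(\pi_1),\dots,\theta_{i_n}(\pi_n)$ in turn. We claim that
after step $j$ the point has the form
$$(*,\dots,*,\;x_j\pi_j,\;x_{j+1},\dots,x_n).$$
By induction, just before step $j$ the coordinates $j,\dots,n$ have their
initial values, so the coordinates $j+1,\dots,n$ are locked. Coordinate $j$
is unlocked, because either $j=1$ or the preceding coordinate is
$x_{j-1}\pi_{j-1}\notin T_{j-1}$. The claim follows. After step $n$ the last
coordinate is $x_n\pi_n\ne x_n$. Thus the product moves every point of
$T_1\times\dots\times T_n$, and this set has at least $6^{-n}|X|$ elements.
\qed

\begin{theorem}[Elek--Szab\'o]\label{main}
\
\begin{enumerate}
\item Direct products, subgroups, inverse limits and direct limits of sofic
groups are sofic.
\item The free product of any family of sofic groups is sofic.
\item A group $G$ with a sofic normal subgroup $N$ and amenable quotient
$G/N$ is sofic.
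\end{enumerate}
\end{theorem}

\proof
In each case $G$ denotes the group to be proved sofic, $F\subseteq G$ is
finite and $\epsilon\in(0,1/2)$.

\medskip\noindent{\bf Part 1.}
Approximations restrict to subgroups. An element $w\ne1$ of a direct
product has nontrivial image under some coordinate projection $p$.
Composing $p$ with a $(p(F\cup\{w\}),\epsilon)$-approximation of that factor
verifies the hypothesis of Lemma~\ref{amplify} with $\delta_w=1/2$. This
also covers inverse limits, which embed in direct products.

Let $G$ be the direct limit of sofic groups $G_i$. For large enough $i$, the
finite set $E=\{1\}\cup F\cup FF$ has a lift $\lambda:E\to G_i$ satisfying
the finitely many equations $\lambda(1)=1$ and
$\lambda(e)\lambda(f)=\lambda(ef)$, $e,f\in F$. Put $\lambda=1$ outside $E$.
Lifts of nontrivial elements are nontrivial. So $\lambda$, followed by a
$(\lambda(F),\epsilon)$-approximation of $G_i$, is an
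$(F,\epsilon)$-approximation of $G$.

\medskip\noindent{\bf Part 2.}
Let $G$ be the free product of the sofic groups $G_i$, whose nontrivial
elements we call {\em letters}. Let $w\ne1$ have reduced word
$s_1\cdots s_n$, with $s_j\in G_{i_j}$. We verify the hypothesis of
Lemma~\ref{amplify} with $\delta_w=6^{-n}$.

For $e,f\in F$, the concatenation of the reduced words of $e$ and $f$
becomes the reduced word of $ef$ after finitely many {\em moves}. A move
replaces two neighbouring letters $s,t$ of the same factor by the letter
$st$, or erases them if $st=1$. Let $L\ge1$ bound the number of moves for
all $e,f\in F$. Let $F_i$ be the finite set of letters of $G_i$ that occur
in these computations or in $w$.

Choose $\big(F_i,\epsilon/(nL)\big)$-approximations
$\phi_i:G_i\to\Sym(A_i)$, and apply Lemma~\ref{locks} to
$\pi_j=\phi_{i_j}(s_j)$. Put $\Phi(s)=\theta_i(\phi_i(s))$ for $s\in G_i$,
and extend $\Phi$ to $G$ by multiplying along reduced words. By (a) and the
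invariance of $d$, a move changes the product of the permutations along a
word by at most $\epsilon/L$. Hence $\Phi$ is
$(F,\epsilon)$-multiplicative. By (b), $d(\Phi(w),1)\ge6^{-n}$.

\medskip\noindent{\bf Part 3.}
Write $\bar g$ for the image of $g$ in $G/N$, and fix a section
$\sigma:G/N\to G$. The elements
$c(a,g)=\sigma(a)\,g\,\sigma(a\bar g)^{-1}$, for $a\in G/N$ and $g\in G$,
lie in $N$ and satisfy
$$c(a,1)=1,\qquad c(a,ef)=c(a,e)\,c(a\bar e,f).$$
Amenability, in the form of F\o lner's condition, gives a nonempty finite
set $A\subseteq G/N$ with $|A\bar e\setminus A|\le\epsilon|A|$ for all
$e\in F$. Let $\psi:N\to\Sym(B)$ be a
$(c(A\times F),\epsilon)$-approximation. For $g\in G$ the formula
$$(a,b)\,\Phi(g)=\big(a\bar g,\;b\,\psi(c(a,g))\big)
\qquad\text{if }a\bar g\in A$$
defines an injective partial map of $A\times B$. Extend it in any way to a
permutation. Note that $\Phi(1)=1$.

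Let $e,f\in F$. All but at most $2\epsilon|A|$ elements $a\in A$ have both
$a\bar e$ and $a\bar e\bar f$ in $A$. For each such $a$, the identity for
$c(a,ef)$ shows that $\Phi(e)\Phi(f)$ and $\Phi(ef)$ disagree at $(a,b)$ for
at most $\epsilon|B|$ values of $b$. So $\Phi$ is
$(F,3\epsilon)$-multiplicative.

Now let $e\in F\setminus\{1\}$ and $a,a\bar e\in A$. If $\bar e\ne1$, then
$\Phi(e)$ moves every $(a,b)$. If $\bar e=1$, then
$c(a,e)=\sigma(a)e\sigma(a)^{-1}\ne1$, so $\Phi(e)$ fixes $(a,b)$ for at
most $\epsilon|B|$ values of $b$. Thus $d(\Phi(e),1)\ge1-2\epsilon$, and
$\Phi$ is an $(F,3\epsilon)$-approximation.
\qed

Starting from the trivial group and applying parts 3, 1 and 2 in that
order, one recovers the consequence drawn in \cite{ES06}: every free product
of locally residually amenable groups is sofic.

A small change in the locks proves more. Given groups $G_i$ indexed by the
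vertices of a simple graph, their {\em graph product} is obtained from the
free product by making $G_i$ and $G_k$ commute whenever $i$ and $k$ are
adjacent.

\begin{theorem}[Ciobanu--Holt--Rees]
Every graph product of sofic groups is sofic.
\end{theorem}

\proof
Say that two types {\em clash} if they are distinct and not adjacent. Write
$w\ne1$ as a shortest word $s_1\cdots s_n$, with $s_j\in G_{i_j}$. Let
$p(j)$ be the largest $l<j$ such that $i_l$ clashes with $i_j$, and put
$p(j)=0$ if there is none. No letter strictly between positions $p(j)$ and
$j$ has type $i_j$: the last such letter could be commuted up to $s_j$ and
merged with it, shortening the word. If $p(j)>0$, none of these letters has
type $i_{p(j)}$ either, by the maximality of $p(j)$.

In the proof of Lemma~\ref{locks}, now call coordinate $j$ locked if
$p(j)>0$ and $x_{p(j)}\in T_{p(j)}$. As before, the $\theta_i$ are
homomorphisms satisfying (a). The map $\theta_i(\pi)$ changes only
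coordinates of type $i$, and their locks depend only on types clashing with
$i$. So the images of $\theta_i$ and $\theta_k$ commute when $i$ and $k$ are
adjacent.

For (b), start in $T_1\times\dots\times T_n$. We show by induction on $j$
that coordinate $j$ is unchanged before step $j$ and leaves $T_j$ at step
$j$. If $p(j)=0$, it is never locked and no earlier step has its type. If
$p=p(j)>0$, then by induction it is locked at steps $1,\dots,p$ and is
unlocked by step $p$. Steps $p+1,\dots,j-1$ change neither coordinate $p$
nor coordinate $j$. So step $j$ sends $x_j$ to $x_j\pi_j\notin T_j$.

Finally, repeat the proof of part 2. Define $\Phi$ using a fixed word for
each element, with the empty word for $1$ and $s_1\cdots s_n$ for $w$. Two
words for the same element are joined by finitely many moves, inverse moves
and interchanges of neighbouring letters of adjacent types. Choose $L$ and
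the $F_i$ from such sequences. An interchange causes no error, so the same
estimate applies.
\qed

\section{A sofic group which is not residually amenable}

The following example is from \cite{ES06}, where it is adapted from Vershik
and Gordon \cite{VG}. There $K$ is taken to be an infinite residually finite
hyperbolic group with property (T). Less is needed, and $K$ may be free of
rank two. We claim no novelty in this section.

Let $K$ be finitely generated, residually finite and non-amenable, acting on
itself by right translations. Let $P$ be the group of finitely supported
permutations of $K$, and let $Q=P\rtimes K$ be the permutation group
generated by $P$ and $K$.

\begin{theorem}
The group $Q$ is finitely generated and sofic, and fails to be residually
amenable.
\end{theorem}

\proof
Let $S\not\ni1$ be a finite generating set of $K$. The $K$-conjugates of the
transpositions $(1\;s)$, $s\in S$, are the transpositions along the edges of
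a connected Cayley graph, so they generate $P$. Hence $Q$ is finitely
generated.

Let $D\subseteq K$ be finite, and let $\tau:K\to V$ be a homomorphism to a
finite group that is injective on $D$. It transports each
$\pi\in\Sym(D)\le P$ to a permutation $\pi^\tau$ of $V$ supported in
$\tau(D)$. Let $V$ act on itself by right translations. Put
$\Psi(\pi k)=\pi^\tau\tau(k)$ for $\pi\in\Sym(D)$ and $k\in K$, and $\Psi=1$
elsewhere. If $\rho$ and $k\rho k^{-1}$ both lie in $\Sym(D)$, then
comparing cycles gives $(k\rho k^{-1})^\tau=\tau(k)\rho^\tau\tau(k)^{-1}$.
Since $(\pi k)(\rho l)=\pi(k\rho k^{-1})kl$, the map $\Psi$ is exactly
multiplicative on a given finite $F\subseteq Q$ once $D$ is large enough.
For each $q\in F\setminus\{1\}$ we may also assume that $D$ contains a pair
$x\ne xq$. Then $\tau(x)\Psi(q)=\tau(xq)\ne\tau(x)$, so $\Psi(q)\ne1$.
Composing $\Psi$ with the regular representation of $\Sym(V)$ gives an
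$(F,\epsilon)$-approximation for every $\epsilon$.

The even permutations in $P$ form a simple normal subgroup $P_0$ of $Q$.
Suppose that a homomorphism from $Q$ does not kill a given $3$-cycle. Its
kernel then meets $P_0$ trivially, and so commutes with $P_0$. A permutation
commuting with all $3$-cycles preserves every three-element subset of the
infinite set $K$, and is therefore the identity. So the homomorphism is
injective. Its target contains a copy of $K$ and cannot be amenable.
\qed

\end{document}
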